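\documentclass[leqno,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\DeclareMathOperator{\im}{Im}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\newcommand{\Hg}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ilo}{I^{\mathrm{lo}}}
\newcommand{\Ihi}{I^{\mathrm{hi}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{con}[lem]{Conjecture}
\numberwithin{equation}{section}

\title{Torsion in Homological Percolation:\\ Infinitely Many Phase Transitions for Random Plaquettes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the emergence of large $k$-dimensional surfaces in Bernoulli plaquette percolation in dimension $d$. For $k=1$ and $k=d-1$ the critical probability is known not to depend on whether homology is taken over $\Z$ or over $\Z/q\Z$. We prove that for all $2\le k\le d-2$ it does, and that the model has infinitely many phase transitions. In $\Z^d$, the critical points for the area law and for the perimeter law increase strictly as $q$ runs through the powers of a prime $\ell$. On the torus, the giant cycles modulo $\ell^a$ appear in at least $a$ separate steps. Finally, the self-dual model, which includes $2$-plaquettes in four dimensions, has an intermediate phase over the integers: for every $M$ there is an interval of $p$ above $1/2$ in which giant cycles exist, but the homology class of each of them is divisible by $M$.
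\end{abstract}

\section{Introduction}

A basic feature of Bernoulli percolation on $\Z^d$ is that it has one critical point. Infinite clusters appear, connection probabilities stop decaying exponentially, and paths start to wrap around a large torus, all at the same value of $p$. On the square lattice, self-duality places this value at $1/2$ \cite{kesten}. In this paper we show that this picture breaks down when paths are replaced by surfaces.

The model is \emph{plaquette percolation}, introduced by Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{accfr}, in which the $k$-dimensional cells of $\Z^d$ are open independently with probability $p$. There are two standard ways to detect large surfaces. Following \cite{accfr}, we can ask whether the probability that a large loop bounds an open surface decays exponentially in its area or in its perimeter. Following Bobrowski and Skraba \cite{bs}, we can place the model on a torus and look for \emph{giant cycles}, the open $k$-cycles that are nontrivial in the homology of the torus. The authors of \cite{accfr} singled out the self-dual case $d=2k$, and especially $d=4$, observing that the transition is at $1/2$ unless there is an intermediate phase.

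In both approaches one has to choose the coefficients of homology. For $k=2$, integer coefficients correspond to orientable surfaces, coefficients in $\Z_2=\Z/2\Z$ also admit non-orientable ones, and coefficients in $\Z_q$ allow $q$ sheets to end along a common seam. Our main results state that for $2\le k\le d-2$ this choice moves the critical point. Let $\ell$ be a prime.
\begin{itemize}
\item[(a)] In $\Z^d$, the critical points for $\Z_\ell,\Z_{\ell^2},\Z_{\ell^3},\ldots$ form a strictly increasing sequence, below the critical point for $\Z$. In particular, orientable surfaces percolate strictly later than general ones.
\item[(b)] With the fixed coefficients $\Z_{\ell^a}$ there are at least $a$ different transitions, both in $\Z^d$ and on the torus.
\item[(c)] For $d=2k$, integer giant cycles appear at $p=1/2$, but a cycle that wraps around the torus exactly once appears only strictly later. As $p$ decreases to $1/2$, the classes of all giant cycles become divisible by any given integer.
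\end{itemize}

\paragraph{Related work.}
For $k=2$ and $d=3$, a sharp transition from area law to perimeter law follows from \cite{accfr} and the theorem of Grimmett and Marstrand \cite{gm}. Duncan and Schweinhart \cite{ds_codim} extended this to $k=d-1$. They showed that for $\Z$ and for every $\Z_q$ the transition occurs at $1-p_c(\Z^d)$, where $p_c(\Z^d)$ is the bond percolation threshold. Spanning \emph{disks} in $\Z^3$ are a matter of homotopy, and are related in \cite{dss} to entanglement percolation. Other notions of percolation for plaquettes are compared in \cite{kbs}.

Giant cycles were introduced in \cite{bs_euler,bs}. For a continuum model with field coefficients, it is conjectured in \cite{bs} that the first giant $k$-cycle and all the others appear at the same threshold. For plaquettes, Duncan, Kahle and Schweinhart \cite{dks} proved this over every field of characteristic other than $2$, with a threshold that may depend on the size of the torus. In the middle dimension they found its value.

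\begin{thm}[{\cite[Theorem 1]{dks}}]\label{thm:dks}
Let $d=2k$, let $\F$ be a field of characteristic other than $2$, and let $\cP$ be the complex of open plaquettes on the torus $\T^d_n$ of side $n$. With probability tending to one as $n\to\infty$, the map $\Hg_k(\cP;\F)\to\Hg_k(\T^d_n;\F)$ is zero if $p<1/2$, and is onto if $p>1/2$.
\end{thm}

There are analogues for the plaquette random-cluster model \cite{ds_phases} and for Voronoi percolation \cite{ss}. Since all these fields give the same threshold, one might expect it to be the integer threshold too. By (c), it is not.

Aizenman and Fr\"ohlich \cite{af} discovered that in an \emph{individual} configuration of plaquettes a loop may bound modulo one integer and not modulo another. We show that such configurations, although rare, shift the critical point. The framework is the differential inequality method of Aizenman and Grimmett \cite{ag}, which needs a bounded modification turning one kind of pivotal cell into another. That step is delicate even for paths \cite{bbr}, and a surface may fill the whole neighborhood of a pivotal plaquette, leaving no room to reroute it. Our main tool, Lemma \ref{lem:tube}, creates this room in any configuration. We then insert a complex that changes the multiplicity of the surface. It is based on a curve winding several times around a dual path, as are the examples of \cite{af}.

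\paragraph{Gauge theory.}
Plaquette percolation was motivated by confinement in lattice gauge theory, and (b) has a direct meaning there. Take $k=2$. Given the open plaquettes, choose a uniformly random $\Z_q$-valued gauge field with no flux through any of them. This is a randomly diluted gauge theory at zero temperature. By orthogonality of characters, the expectation of the Wilson loop of charge $m$ along $\gamma$ is the probability that $m\gamma$ bounds modulo $q$ (compare \cite{ds_codim}). For $q=4$ and $d=4$ we obtain a partially confined phase: an interval of $p$ in which charge $1$ obeys an area law and charge $2$ does not.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $d$ and $k$ are fixed and $2\le k\le d-2$.

\subsection{Homology}

Let $X$ be the cubical complex $\Z^d$, or the torus $\T^d_n=\Z^d/n\Z^d$. We identify a cell with its center $x\in(\frac12\Z)^d$, so that its dimension is the number of non-integer coordinates of $x$. The words \emph{face} and \emph{coface} always refer to codimension one. Thus the faces of $x$ are the cells $x\pm e_i/2$ with $x_i\notin\Z$, and its cofaces are the cells $x\pm e_i/2$ with $x_i\in\Z$. We write $|x|=\sum_i|x_i|$.

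A \emph{plaquette} is a $k$-cell. Two plaquettes $x,y$ are \emph{neighbors} if $|x-y|=1$, which holds whenever they are distinct and share a face or a coface. The \emph{clusters} of a set of plaquettes are its connected components for this relation. A \emph{box} is a product of $d$ nondegenerate intervals with integer endpoints, of lengths less than $n$ if $X=\T^d_n$.

Let $\Z_q=\Z/q\Z$, with $\Z_0=\Z$. All chains have finite support, and $|\partial D|$ denotes the number of cells in the support of $\partial D$. For $k$-chains we write $z\sim z'$ if $z-z'$ is the boundary of a $(k+1)$-chain of the full complex $X$. A $k$-cycle supported in a box is a boundary. The group
\[
H_q:=\Hg_k(\T^d_n;\Z_q)
\]
is a free $\Z_q$-module with basis $\{\gamma_I\}$, where $I$ ranges over the $k$-subsets of $\{1,\ldots,d\}$ and $\gamma_I$ is the class of the corresponding coordinate subtorus. See \cite{hatcher} for background.

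By a \emph{cocycle} we mean a homomorphism $\xi:C_k(X;\Z_q)\to\Q/\Z$ that vanishes on boundaries. Its support, the set of plaquettes $\sigma$ with $\xi(\sigma)\ne0$, may be infinite.

\begin{lem}\label{lem:cocycle}
Let $B\in C_k(X;\Z_q)$.
\begin{enumerate}
\item[(i)] A subgroup $A\subset C_k(X;\Z_q)$ contains no $z\sim B$ if and only if some cocycle $\xi$ vanishes on $A$ and has $\xi(B)\ne0$.
\item[(ii)] The restriction of a cocycle to a union of clusters of its support is a cocycle.
\item[(iii)] If the interior of a box $\Lambda$ contains the support of a cocycle $\xi$ and contains no cell of $\partial B$, then $\xi(B)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Every nonzero element of an abelian group has nonzero image under some homomorphism to $\Q/\Z$. Applying this to $C_k/(A+\partial C_{k+1})$ gives (i). Part (ii) holds because the faces of a $(k+1)$-cell meet at most one cluster. In (iii), the part of $B$ in the interior of $\Lambda$ is a relative cycle of $(\Lambda,\partial\Lambda)$. Since $k<d$, it is the sum of a boundary and a chain in $\partial\Lambda$. The cocycle $\xi$ vanishes on both, and on the rest of $B$.
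\end{proof}

\subsection{Plaquette percolation}

Under $\P_p$, each plaquette is open with probability $p$ and closed otherwise, independently. The complex $\cP$ consists of the open plaquettes and all cells of lower dimension. For an integer $k$-chain $D$, and integers $m\ge1$ and $q\ge0$ with $q\nmid m$, define the increasing event
\[
W_D(m,q):=\{\text{there is } z\in C_k(\cP;\Z_q)\text{ with } z\sim mD\}.
\]
Reducing coefficients, and multiplying a chain by $\ell$, give
\begin{equation}\label{eqn:incl}
W_D(m,0)\subset W_D(m,\ell q)\subset W_D(m,q)\subset W_D(\ell m,\ell q).
\end{equation}
We mostly take $D$ to be the flat cube $D_n=[0,n]^k\times\{0\}^{d-k}$, and then write $W_n(m,q)$.

In $\Z^d$, the event $W_n(m,q)$ says that $m\,\partial D_n$ is null-homologous in $\cP$ over $\Z_q$. Note that $W_D\cap W_{D'}\subset W_{D+D'}$. Tiling a large cube by translates of a smaller one and by single plaquettes, and using the Harris inequality \cite{grimmett}, we see that the limit
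\[
\alpha(p;m,q):=\lim_{n\to\infty}-n^{-k}\log\P_p(W_n(m,q))
\]
exists for $p>0$. The \emph{area law} holds if $\alpha>0$. The \emph{perimeter law} holds if $\P_p(W_n(m,q))\ge e^{-Cn^{k-1}}$ for some $C$ and all $n$. The two critical points are
\[
p_0(m,q):=\sup\{p:\text{the area law holds}\},\qquad p_1(m,q):=\inf\{p:\text{the perimeter law holds}\},
\]
and $p_0(m,q)\le p_1(m,q)$.

On $\T^d_n$, the classes of the open cycles form the random subgroup
\[
\Gamma_q:=\im\big(\Hg_k(\cP;\Z_q)\to H_q\big).
\]
Here $D_n$ is a cycle, and $W_n(m,q)$ is the event that $m\gamma_{\{1,\ldots,k\}}\in\Gamma_q$. We let $t_n(m,q)$ be the unique $p$ at which this event has probability $1/2$. We write w.h.p.\ for ``with probability tending to one as $n\to\infty$''.

We will need two standard statements. The first is a Peierls estimate of the kind used in \cite{accfr,ds_phases}. A proof covering all our coefficients is in Appendix \ref{sec:appendix}.

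\begin{prop}\label{prop:extreme}
There is $\eta_0>0$ such that for all $m,q$ as above, the numbers $p_0(m,q)$, $p_1(m,q)$, and $t_n(m,q)$ for large $n$, lie in $[\eta_0,1-\eta_0]$.
\end{prop}

\begin{prop}\label{prop:sharp}
There is $c>0$ such that on $\T^d_n$, for every $\eps>0$, the event $W_n(m,q)$ has probability at most $n^{-c\eps}$ if $p\le t_n(m,q)-\eps$, and at least $1-n^{-c\eps}$ if $p\ge t_n(m,q)+\eps$.
\end{prop}

\begin{proof}
Let $f(p)$ be the probability of an increasing event depending on finitely many plaquettes, and let $b$ be the largest probability that a given plaquette is pivotal. Talagrand's inequality \cite[Corollary 1.2]{talagrand} gives $f'\ge c'f(1-f)\log(1/b)$ with a universal $c'>0$. Our event is translation invariant, so Russo's formula also gives $f'\ge n^db$. Using the first bound if $b\le n^{-d/2}$, and the second otherwise, we get $f'\ge cf(1-f)\log n$. Now integrate from $t_n(m,q)$.
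\end{proof}

\section{Main results}\label{sec:main}

From now on, $\ell$ is a prime and $1\le m<q$ are powers of $\ell$, unless stated otherwise. We begin with the infinite lattice.

\begin{thm}\label{thm:lattice}
Let $2\le k\le d-2$. Then for $\theta=0,1$,
\[
0<p_\theta(\ell m,\ell q)<p_\theta(m,q)<p_\theta(m,\ell q)<1.
\]
\end{thm}

Taking $m=1$ and using \eqref{eqn:incl}, we obtain infinitely many critical points,
\[
p_\theta(1,\ell)<p_\theta(1,\ell^2)<p_\theta(1,\ell^3)<\cdots<p_\theta(1,0).
\]
For an arbitrary modulus $q\ge2$, the event $W_n(1,q)$ is the intersection of the corresponding events for the prime power factors of $q$. By the Harris inequality its critical point is the largest of theirs. Hence the critical point over $\Z$ strictly exceeds that over every $\Z_q$. If instead we fix the modulus $\ell^a$, we get
\[
p_\theta(\ell^{a-1},\ell^a)<\cdots<p_\theta(\ell,\ell^a)<p_\theta(1,\ell^a).
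\]
The interval $(p_0(2,4),p_0(1,4))$ is the partially confined phase mentioned in the introduction.

On the torus, we refine the events ``some giant cycle exists'' and ``all giant cycles exist'' of \cite{bs} by setting
\[
E(m,q):=\{\Gamma_q\not\subset\ell mH_q\},\qquad A(m,q):=\{\Gamma_q\supset mH_q\}.
\]
Note that $A(m,q)\subset W_n(m,q)\subset E(m,q)$.

\begin{thm}\label{thm:torus}
Let $2\le k\le d-2$. There is $\delta>0$, independent of $n$, such that for all large $n$,
\begin{equation}\label{eqn:gaps}
t_n(\ell m,\ell q)+\delta\le t_n(m,q)\le t_n(m,\ell q)-\delta.
\end{equation}
Moreover, for any fixed $\eps>0$ and any $p=p(n)$,
\[
\lim_{n\to\infty}\P_p(A(m,q))=\begin{cases}0& p\le t_n(m,q)-\eps,\\ 1& p\ge t_n(m,q)+\eps.\end{cases}
\]
If $\ell$ is odd, the same limits hold for $E(m,q)$.
\end{thm}

In other words, for odd $\ell$ and $q=\ell^a$, as $p$ increases the group $\Gamma_q$ passes through
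\[
0\subset\ell^{a-1}H_q\subset\cdots\subset\ell H_q\subset H_q.
\]
Each step is sharp, and $\Gamma_q$ equals each of these groups w.h.p.\ on an interval whose length stays bounded away from zero. In the self-dual case we can also locate the transitions relative to $1/2$, and pass to the integers.

\begin{thm}\label{thm:selfdual}
Let $d=2k$ and $k\ge2$.
\begin{enumerate}
\item[(i)] For every integer $M\ge2$ there is $\eps>0$ such that if $1/2<p<1/2+\eps$, then w.h.p.\ the image of $\Hg_k(\cP;\Z)\to\Hg_k(\T^d_n;\Z)$ has full rank and is contained in $M\cdot\Hg_k(\T^d_n;\Z)$.
\item[(ii)] For every odd prime $\ell$ there is $\eps>0$ such that if $|p-1/2|<\eps$, then w.h.p.\ $\Gamma_{\ell^2}=\ell H_{\ell^2}$.
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:dks} is false over $\Z$ for every $k\ge2$. Over $\Z_9$ the self-dual point is not a transition point for giant cycles at all, but lies in the interior of a phase.

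Our theorems separate the transitions belonging to different pairs $(m,q)$. They do not show that the area and perimeter thresholds of a \emph{single} pair coincide. Over a field this is conjectured in \cite{ds_phases}, with critical point $1/2$ when $d=2k$, and it remains open. We expect the following extension.

\begin{con}\label{conj}
For all $m\ge1$ and $q\ge0$ with $q\nmid m$, we have $p_0(m,q)=p_1(m,q)=\lim_nt_n(m,q)$.
\end{con}

\section{Proofs}

All three theorems follow from one comparison, which says that each of the last two inclusions in \eqref{eqn:incl} is worth a fixed amount of $p$.

\begin{prop}\label{prop:compare}
Fix $\ell,m,q$ and $\eta\in(0,1/2)$. There are $\eps\in(0,\eta/4]$ and $C,n_0<\infty$ such that the following holds on $\Z^d$, and on $\T^d_n$ for $n\ge n_0$. For every integer $k$-chain $D$ and every $p\in[\eta,1-\eta]$,
\begin{align}
\P_p(W_D(m,q))&\le C^{|\partial D|}\,\P_{p-\eps}(W_D(\ell m,\ell q)),\label{eqn:comp1}\\
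\P_p(W_D(m,\ell q))&\le C^{|\partial D|}\,\P_{p-\eps}(W_D(m,q)).\label{eqn:comp2}
\end{align}
\end{prop}

We divide its proof into four parts. First we introduce a model that interpolates between the events, and has two kinds of pivotal plaquettes. Next we move a pivotal plaquette into empty space. Then we use that space to convert it into either kind. Finally we integrate the resulting differential inequality. The theorems are deduced in the last two subsections.

\subsection{Weak plaquettes}

Let $R=\Z_{\ell^a}$ with $a\ge2$, and fix a subgroup $J$ with $0\ne J\ne R$. The subgroups of $R$ form the chain $\ell^bR$, $0\le b\le a$. In particular, $J$ contains $\ell^{a-1}R$ and contains no unit. A nonzero element of $R$ has \emph{valuation} $b$ if it is $\ell^b$ times a unit.

In a three-state configuration $\omega$, each plaquette is \emph{closed}, \emph{weak} or \emph{open}. A chain $z\in C_k(X;R)$ is \emph{admissible} if its coefficients are zero on closed plaquettes and lie in $J$ on weak ones. Fix a chain $B\in C_k(X;R)$, and let
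\[
F:=\{\text{there is an admissible } z\sim B\}.
\]
This event is increasing for the order closed $<$ weak $<$ open. A plaquette $\sigma$ is \emph{pivotal} if $F$ fails when $\sigma$ is made closed and holds when $\sigma$ is made open. A pivotal plaquette is \emph{low} if $F$ holds when it is made weak, and \emph{high} otherwise.

For $\sigma$ closed in $\omega$, consider the multiplicities with which it could be used,
\[
\cC(\omega,\sigma):=\{c\in R: z+c\sigma\sim B\text{ for some $\omega$-admissible } z\}.
\]
This set is either empty or a coset of a subgroup, and $\sigma$ is pivotal exactly when it is nonempty and does not contain $0$. In that case all its elements have the same valuation, and $\sigma$ is low if and only if $\cC(\omega,\sigma)$ meets $J$.

\subsection{Isolating a pivotal plaquette}

Fix an integer $h\ge2$, and set
\[
r:=dh+k/2,\qquad U:=\{\text{plaquettes } x:|x|\le r\},\qquad \Lambda:=[-\lceil r\rceil-1,\lceil r\rceil+1]^d.
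\]
On the torus we take $n$ large enough for $\Lambda$ to be a box. A \emph{modification} of $\omega$ is a configuration that agrees with $\omega$ outside $U$ and has no weak plaquettes in $U$. If $\sigma'$ is a plaquette and $e=\pm e_j$ is normal to it, the \emph{tube} from $\sigma'$ in direction $e$ is the set of plaquettes
\[
\{\tau+(t-\tfrac12)e:\ \tau\text{ a face of }\sigma',\ t=1,\ldots,h\}.
\]

\begin{lem}\label{lem:tube}
Suppose that $\Lambda$ contains no cell of $\partial B$, and that $\omega$ has a pivotal plaquette in $U$. Then there are a modification $\omega'$ and a plaquette $\sigma'$ with $|\sigma'|=r-h$ such that:
\begin{enumerate}
\item The plaquette $\sigma'$ is closed and pivotal in $\omega'$.
\item All plaquettes $x$ with $|x-\sigma'|\le h-1$ are closed in $\omega'$, except those in one tube from $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $|x|$ the \emph{level} of a cell $x$. Passing to a face or a coface changes the level by exactly $1/2$, and the levels of plaquettes lie in $k/2+\Z$. Thus $U$ is the union of the \emph{shell}, at level $r$, and the \emph{core}, at levels at most $r-1$. We keep $\omega$ fixed outside $U$. By monotonicity, $F$ holds if all of $U$ is open, and fails if all of $U$ is closed.

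\medskip\noindent\emph{Step 1: $F$ holds if the shell is open and the core is closed.}
Otherwise, Lemma \ref{lem:cocycle}(i) gives a cocycle $\xi$ that vanishes on admissible chains, and hence on the shell, with $\xi(B)\ne0$. No core plaquette has a neighbor outside $U$. So by Lemma \ref{lem:cocycle}(ii), $\xi=\xi_{\mathrm{in}}+\xi_{\mathrm{out}}$, where the two terms are cocycles supported in the core and outside $U$. By Lemma \ref{lem:cocycle}(iii), $\xi_{\mathrm{in}}(B)=0$, and so $\xi_{\mathrm{out}}(B)\ne0$. But then $\xi_{\mathrm{out}}$ shows that $F$ fails even when all of $U$ is open, a contradiction.

\medskip\noindent\emph{Step 2: closing the shell.}
The \emph{type} of a shell plaquette $x$ is the least $j$ with $|x_j|\ge h$. It exists because $r\ge dh$. A plaquette of type $j$ is \emph{flat} if $x_j\in\Z$, and \emph{upright} otherwise. Order the shell by increasing type, with the flat plaquettes first within each type. Starting from the configuration of Step 1, close the shell plaquettes one at a time in this order. Let $\sigma$ be the one whose closing first makes $F$ fail, and let $\omega_0$ be the configuration just after it is closed. Then $\sigma$ is pivotal in $\omega_0$.

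We will use the following observation twice. Let $w$ be a shell plaquette with $w_j\notin\Z$ and $|w_j|\ge3/2$. Its \emph{inner face} in direction $j$ is obtained by moving $w_j$ by $1/2$ towards zero, and has level $r-1/2$. Every coface $y\ne w$ of this face lies either in the core or in the shell. In the second case,
\begin{equation}\label{eqn:coface}
|y_j|=|w_j|-\tfrac12\in\Z,\qquad\text{and}\qquad |y_i|\ge|w_i|\ \text{ for all } i\ne j.
\end{equation}

Let $j$ be the type of $\sigma$. We claim that $\sigma$ is flat. If it were upright, then $|\sigma_j|\ge h+1/2$. By \eqref{eqn:coface}, every other shell coface of its inner face would have type less than $j$, or be flat of type $j$. All cofaces of this face would therefore be closed in $\omega_0$. If $z$ is $\omega_0$-admissible and $z+c\sigma\sim B$, then $\partial(z+c\sigma)=\partial B$ vanishes on this face, which forces $c=0$. This contradicts pivotality.

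\medskip\noindent\emph{Step 3: pushing $\sigma$ into the core.}
Since $\sigma$ is flat, $e_j$ is normal to it. We assume $\sigma_j\ge h$, the case $\sigma_j\le-h$ being symmetric. Let $\sigma'=\sigma-he_j$, so that $|\sigma'|=r-h$. The tube from $\sigma'$ in direction $e_j$ consists of the plaquettes
\[
w(\tau,t):=\tau-(t-\tfrac12)e_j,\qquad \tau\text{ a face of }\sigma,\quad t=1,\ldots,h.
\]
The level of $w(\tau,t)$ is $|\tau|-t+1/2\le r$, so the tube lies in $U$, and can meet the shell only when $t=1$. Let $\omega'$ be $\omega_0$ with the tube opened. All plaquettes within distance $h-1$ of $\sigma'$ are in the core, so the second assertion holds. For the first, we will show that
\begin{equation}\label{eqn:same}
\cC(\omega',\sigma')=\cC(\omega',\sigma)=\cC(\omega_0,\sigma).
\end{equation}

The tube, together with $\sigma$ and $\sigma'$, bounds a column of $(k+1)$-cells. Giving $\sigma$ and $\sigma'$ parallel orientations, $\sigma-\sigma'$ is therefore homologous to a chain on the tube. Since the tube is open, the first equality follows.

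For the second, let $z$ be $\omega'$-admissible with $z+c\sigma\sim B$. It suffices to show that $z$ vanishes on every tube plaquette $w=w(\tau,t)$ that is closed in $\omega_0$. Consider its face $\tau-te_j$. This face has two cofaces with non-integer $j$-th coordinate, namely $w$ and $w-e_j$. We claim that its remaining cofaces are closed in $\omega'$. They are not in the tube, so it is enough to check this in $\omega_0$.
\begin{itemize}
\item If $w$ is in the core, the face has level at most $r-3/2$, and all its cofaces are in the core.
\item If $w$ is in the shell, then it precedes $\sigma$ in our order. Since $w_j\notin\Z$, it is not flat of type $j$, so its type is less than $j$. By \eqref{eqn:coface}, the remaining shell cofaces also have type less than $j$, and so they are closed.
\end{itemize}
The plaquette $\sigma$ is not a coface of $\tau-te_j$, and $\partial B$ vanishes on this face. Hence $z(w)=\pm z(w-e_j)$. If $t=h$, then $w-e_j$ is a core plaquette outside the tube, so $z(w)=0$. If $t<h$, then $w-e_j=w(\tau,t+1)$ is in the core, and is thus again a tube plaquette closed in $\omega_0$. Downward induction on $t$ gives $z(w)=0$, which proves \eqref{eqn:same}.
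\end{proof}

\subsection{Changing the multiplicity}

The next lemma is where the assumption $2\le k\le d-2$ is essential. For a chain $y$ in $\Z^{k+1}$, write $y^0$ and $y^1$ for its copies in $\Z^{k+1}\times\{0\}$ and $\Z^{k+1}\times\{1\}$.

\begin{lem}\label{lem:spiral}
For every $N\ge1$ there are a plaquette $\pi$ of $\Z^{k+1}$, and a finite set $G_N$ of plaquettes in the slab $\Z^{k+1}\times[0,1]$, containing neither $\pi^0$ nor $\pi^1$, with the following property. For $c_0,c_1\in R$, there is an $R$-chain $x$ supported on $G_N$ with
\begin{equation}\label{eqn:transformer}
\partial x=c_0\,\partial\pi^0-c_1\,\partial\pi^1
\end{equation}
if and only if $c_0=Nc_1$.
\end{lem}

\begin{proof}
Let $S$ be the square spiral in $\Z^2$ which, for $i=1,\ldots,N$ in turn, follows the straight segments
\[
(i,0)\to(i,i)\to(-i,i)\to(-i,-i)\to(i+1,-i)\to(i+1,0).
\]
It is self-avoiding. It traverses the edge $\{i\}\times[0,1]$ upwards for $1\le i\le N$, and does not use this edge for $i>N$. In $\Z^{k+1}$ define, with the product orientations,
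\[
\Sigma:=S\times[0,1]^{k-1},\qquad \pi_i:=\{i\}\times[0,1]^k,\qquad Q_i:=[i,i+1]\times[0,1]^k.
\]
The support of $\Sigma$ is a $k$-dimensional disk, and the support of $\partial\Sigma$ is its boundary sphere. Put $\pi=\pi_1$, and
\[
Y:=\Sigma-N\pi-\sum_{i=1}^{N-1}(N-i)\,\partial Q_i,\qquad\text{so that}\qquad \partial Y=\partial\Sigma-N\partial\pi.
\]
The terms of $\partial Q_i$ normal to $e_1$ are $\pi_{i+1}-\pi_i$. So the coefficient of $\pi_1$ in $Y$ is $1-N+(N-1)=0$, and for $2\le i\le N$ the coefficient of $\pi_i$ is $1-(N-i+1)+(N-i)=0$. Thus $Y$ contains no $\pi_i$ with $i\ge1$. It also contains no plaquette $[0,1]^2\times\{t\}\times[0,1]^{k-2}$, since such a plaquette belongs neither to $\Sigma$ nor to any $\partial Q_i$ with $i\ge1$.

Let $V=\pm\,\partial\Sigma\times[0,1]$, with the sign for which $\partial V=\partial\Sigma^1-\partial\Sigma^0$. We define $G_N$ as the support of the integer chain
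\[
x_N:=-Y^0-V+(\Sigma-\pi)^1.
\]
Since $\partial x_N=N\partial\pi^0-\partial\pi^1$, the chain $c_1x_N$ solves \eqref{eqn:transformer} when $c_0=Nc_1$.

Conversely, let $x$ solve \eqref{eqn:transformer}. After subtracting $c_1x_N$ we may assume that $c_1=0$, and we need to show that $c_0=0$. The chain $y=x-c_0\pi^0$ is a cycle. Its part between the two slices is the product of $[0,1]$ with a $(k-1)$-cycle on the boundary sphere of $\Sigma$, and so equals $uV$ for some $u\in R$. Adding $u\Sigma^1$ to the part of $y$ in the upper slice then gives a $k$-cycle in a $k$-disk, which must be zero. Its coefficient on $\pi^1$ is $u$. Hence $u=0$, and $y$ lies in the lower slice.

Now $y=\partial\phi$ for a finite $(k+1)$-chain $\phi$ in $\Z^{k+1}$. The coefficient of $y$ on a plaquette is, up to sign, the difference between the values of $\phi$ on the two cells that it separates. The sequences
\[
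Q_1,\ Q_2,\ Q_3,\ldots\qquad\text{and}\qquad Q_0,\ Q_0+e_3,\ Q_0+2e_3,\ldots
\]
go to infinity without crossing $\pi$ or a plaquette of $Y$. Therefore $\phi(Q_1)=\phi(Q_0)=0$. Since $\pi$ separates $Q_0$ from $Q_1$, we conclude that $c_0=0$.
\end{proof}

We now fix $h\ge3$ so large that for $N=1,\ell,\ldots,\ell^{a-1}$, all plaquettes of $G_N$ are within $\ell^1$-distance $h-2$ of both $\pi^0$ and $\pi^1$.

\begin{lem}\label{lem:convert}
Under the assumptions of Lemma \ref{lem:tube}, there is a modification of $\omega$ with a high pivotal plaquette in $U$, and there is a modification with a low pivotal plaquette in $U$.
\end{lem}

\begin{proof}
Take $\omega'$ and $\sigma'$ from Lemma \ref{lem:tube}, let $e$ be the direction of the tube, and let $\rho=\sigma'-e$. Since $d\ge k+2$, we can place a copy $G$ of $G_N$ in the lattice so that $(\pi^0,\pi^1)$ becomes either $(\sigma',\rho)$ or $(\rho,\sigma')$. The plaquettes of $G\cup\{\rho\}$ lie in $U$, and are closed in $\omega'$, because they lie in the slab between $\rho$ and $\sigma'$ while the tube lies on the other side of $\sigma'$. Let $\omega''$ be $\omega'$ with $G$ opened. We claim that
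\begin{equation}\label{eqn:newC}
\cC(\omega'',\rho)=\begin{cases}\{c':Nc'\in\cC(\omega',\sigma')\}&\text{in the first placement,}\\ \{Nc:c\in\cC(\omega',\sigma')\}&\text{in the second.}\end{cases}
\end{equation}

Suppose that $z+x+c'\rho\sim B$, where $z$ is $\omega'$-admissible and $x$ is supported on $G$. A plaquette sharing a face with $G\cup\{\rho\}$ is within distance $h-1$ of $\sigma'$, so it can carry $z$ only if it is in the tube. The only faces that the tube can share with $G\cup\{\rho\}$ are faces of $\sigma'$. Since $\partial B$ vanishes in $\Lambda$, the cycle $\partial(x+c'\rho)$ is supported on the faces of $\sigma'$, and hence
\begin{equation}\label{eqn:link}
\partial x=c\,\partial\sigma'-c'\,\partial\rho
\end{equation}
for some $c\in R$. Whenever \eqref{eqn:link} holds, $x+c'\rho-c\sigma'$ is a cycle in $\Lambda$, so $x+c'\rho\sim c\sigma'$. Therefore $c'\in\cC(\omega'',\rho)$ if and only if \eqref{eqn:link} holds for some $c\in\cC(\omega',\sigma')$ and some $x$ on $G$. Lemma \ref{lem:spiral} now gives \eqref{eqn:newC}.

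Let $b\in\{0,\ldots,a-1\}$ be the common valuation of the elements of $\cC(\omega',\sigma')$. In the first placement with $N=\ell^b$, the set $\cC(\omega'',\rho)$ is nonempty and consists of units, so $\rho$ is high pivotal. In the second placement with $N=\ell^{a-1-b}$, it is nonempty and consists of nonzero elements of $\ell^{a-1}R\subset J$, so $\rho$ is low pivotal.
\end{proof}

\subsection{The comparison inequality}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Take $R=\Z_{\ell q}$, and let $B$ be a multiple of $D$. Give the plaquettes independent states, where $\sigma$ is open with probability $v_\sigma$, and is open or weak with probability $u_\sigma\ge v_\sigma$. Let $\Ilo_\sigma$ and $\Ihi_\sigma$ be the probabilities that $\sigma$ is low and high pivotal. Conditioning on the state of $\sigma$ gives Russo's formula,
\begin{equation}\label{eqn:russo}
\frac{\partial\P(F)}{\partial u_\sigma}=\Ilo_\sigma,\qquad \frac{\partial\P(F)}{\partial v_\sigma}=\Ihi_\sigma.
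\end{equation}
All our parameters will satisfy $v_\sigma\ge\eta/2$ and $u_\sigma\le1-\eta/2$.

For each plaquette $\sigma$, let $U_\sigma\ni\sigma$ and $\Lambda_\sigma$ be the translates of $U$ and $\Lambda$ centered at one of its vertices. Let $\cN$ be the set of $\sigma$ for which $\Lambda_\sigma$ contains a cell of $\partial D$. Its size is at most a constant times $|\partial D|$. Given the states outside $U_\sigma$, each modification has conditional probability at least $(\eta/2)^{|U|}$. So for $\sigma\notin\cN$, Lemma \ref{lem:convert} gives
\[
\Ilo_\sigma+\Ihi_\sigma\le(2/\eta)^{|U|}\min\Big(\sum_{\rho\in U_\sigma}\Ilo_\rho,\ \sum_{\rho\in U_\sigma}\Ihi_\rho\Big).
\]
Let $S$ be a finite set of plaquettes, and put $S^-=S\setminus\cN$ and $S^+=\bigcup_{\sigma\in S}U_\sigma$. Each $\rho$ belongs to a bounded number of the sets $U_\sigma$. Hence there is $K=K(d,k,\ell q,\eta)\ge1$ such that
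\begin{equation}\label{eqn:influence}
\sum_{\sigma\in S^-}(\Ilo_\sigma+\Ihi_\sigma)\le K\min\Big(\sum_{\rho\in S^+}\Ilo_\rho,\ \sum_{\rho\in S^+}\Ihi_\rho\Big).
\end{equation}
Set $\delta=\eta/4$ and $\eps=\delta/K$. Write $W_D^S$ for the event that $W_D$ is realized by a chain supported in $S$. Since chains are finite, $W_D^S$ increases to $W_D$ as $S$ exhausts the plaquettes.

To prove \eqref{eqn:comp1}, take $J=\ell R$ and $B=\ell mD$. For $s\in[0,1]$ let
\[
u_\sigma=p-\eps+(1-s)\,\eps\,\ind_{\{\sigma\in S^-\}},\qquad v_\sigma=p-\eps-(1-s)\,\delta\,\ind_{\{\sigma\in S^+\}},
\]
and let $f(s)$ be the probability of $F$. Only finitely many parameters vary, so by \eqref{eqn:russo} and \eqref{eqn:influence},
\[
f'(s)=\delta\sum_{\rho\in S^+}\Ihi_\rho-\eps\sum_{\sigma\in S^-}\Ilo_\sigma\ge0.
\]
At $s=1$ there are no weak plaquettes, and $f(1)=\P_{p-\eps}(W_D(\ell m,\ell q))$. At $s=0$, the event $F$ occurs whenever the non-closed plaquettes of $S$ support a chain $z\sim mD$ over $\Z_q$, since $\ell z$ is then an admissible chain over $R$ with $\ell z\sim B$. These plaquettes have density $p$ in $S^-$, and density $p-\eps\ge p/2$ in $S\cap\cN$. Therefore
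\[
2^{-|\cN|}\,\P_p(W_D^S(m,q))\le f(0)\le f(1)=\P_{p-\eps}(W_D(\ell m,\ell q)).
\]
Letting $S$ increase proves \eqref{eqn:comp1}.

To prove \eqref{eqn:comp2}, take $J=qR$, $B=mD$, and
\[
u_\sigma=p+\delta-(1-s)\,\delta\,\ind_{\{\sigma\in S^+\}},\qquad v_\sigma=p-\eps+(1-s)\,\eps\,\ind_{\{\sigma\in S^-\}}.
\]
This time $f'(s)=\delta\sum_{S^+}\Ilo_\rho-\eps\sum_{S^-}\Ihi_\sigma\ge0$. Using only the open plaquettes of $S$, we have $f(0)\ge2^{-|\cN|}\P_p(W_D^S(m,\ell q))$. On the other hand, reducing an admissible chain modulo $q$ removes all weak plaquettes from its support, so $f(1)\le\P_{p-\eps}(W_D(m,q))$. Letting $S$ increase completes the proof.
\end{proof}

\subsection{Strict inequalities}

We apply Proposition \ref{prop:compare} with $\eta=\eta_0/2$, where $\eta_0$ is from Proposition \ref{prop:extreme}.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Let $p=p_\theta(m,q)+\eps/2$, which lies in $[\eta,1-\eta]$. At this $p$, the area law for $(m,q)$ fails if $\theta=0$, and the perimeter law holds if $\theta=1$. Since $|\partial D_n|=2kn^{k-1}$, inequality \eqref{eqn:comp1} shows that the same is true for $(\ell m,\ell q)$ at $p-\eps$. Thus $p_\theta(\ell m,\ell q)\le p_\theta(m,q)-\eps/2$. In the same way, \eqref{eqn:comp2} gives $p_\theta(m,q)\le p_\theta(m,\ell q)-\eps/2$.
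\end{proof}

To treat the events $E(m,q)$ we adapt the symmetry argument of \cite{dks}. Put $m^*=m$ if $\ell$ is odd, and $m^*=2^dm$ if $\ell=2$.

\begin{lem}\label{lem:symmetry}
On $\T^d_n$, if $m^*<q$ then
\[
\P_p(W_n(m^*,q))\ge\big(\P_p(E(m,q))/|H_q|\big)^{2^d}.
\]
\end{lem}

\begin{proof}
By a union bound, some class $v=\sum_Iv_I\gamma_I\notin\ell mH_q$ lies in $\Gamma_q$ with probability at least $\P_p(E(m,q))/|H_q|$. Choose $I$ with $v_I\notin\ell m\Z_q$. Each $g\in\{\pm1\}^d$ acts on the torus by reflecting coordinates. It preserves $\P_p$, and sends $\gamma_{I'}$ to $\chi_{I'}(g)\gamma_{I'}$, where $\chi_{I'}(g)=\prod_{i\in I'}g_i$. By the Harris inequality, $\Gamma_q$ contains all the classes $gv$ with probability at least $\P_p(v\in\Gamma_q)^{2^d}$. In that case it contains
\[
\sum_g\chi_I(g)\,gv=2^dv_I\gamma_I,
\]
and therefore also $m^*\gamma_I$, which is a multiple of this class. Permuting coordinates, we have $\P_p(m^*\gamma_I\in\Gamma_q)=\P_p(W_n(m^*,q))$.
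\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
On the torus $\partial D_n=0$, so the prefactors in Proposition \ref{prop:compare} equal $1$. Applying \eqref{eqn:comp1} at $p=t_n(m,q)$, and \eqref{eqn:comp2} at $p=t_n(m,\ell q)$, gives \eqref{eqn:gaps}.

The event $A(m,q)$ is the intersection of the $\binom dk$ events $\{m\gamma_I\in\Gamma_q\}$, each of which has the probability of $W_n(m,q)$. So its limits follow from Proposition \ref{prop:sharp}. For odd $\ell$, the limit $1$ for $E(m,q)$ follows from $A(m,q)\subset E(m,q)$, and the limit $0$ from Lemma \ref{lem:symmetry}, since $|H_q|$ does not depend on $n$.
\end{proof}

\subsection{Duality}

Let $d=2k$. Each plaquette $\sigma$ of $\T^d_n$ crosses one plaquette $\sigma^*$ of the dual torus, which is the original one shifted by $(\frac12,\ldots,\frac12)$. Declare $\sigma^*$ open when $\sigma$ is closed. The dual configuration is plaquette percolation with parameter $1-p$, and we let $\bar\Gamma_q\subset H_q$ be the group of classes of its open cycles. The intersection pairing on $H_q$ satisfies $\langle\gamma_I,\gamma_{I'}\rangle=\pm1$ if $I'=I^c$, and $\langle\gamma_I,\gamma_{I'}\rangle=0$ otherwise. The following is the $\Z_q$ version of the duality lemmas in \cite{bs,dks}.

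\begin{lem}\label{lem:duality}
For $q\ge2$, the group $\Gamma_q$ is the annihilator of $\bar\Gamma_q$ under the intersection pairing.
\end{lem}

\begin{proof}
A cocycle on $\Z_q$-chains takes values in $q^{-1}\Z/\Z\cong\Z_q$. By cellular Poincar\'e duality, the map $\xi\mapsto\sum_\sigma\xi(\sigma)\sigma^*$ identifies the cocycles vanishing on open plaquettes with the open dual cycles. It turns evaluation on a cycle into the intersection pairing. The statement is now Lemma \ref{lem:cocycle}(i), with $A=C_k(\cP;\Z_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
Let $m$ be any power of a prime $\ell$, and put $q=\ell(m^*)^2$. Since $(m^*)^2\ne0$ in $\Z_q$, Lemma \ref{lem:duality} shows that the events $\{m^*\gamma_I\in\Gamma_q\}$ and $\{m^*\gamma_{I^c}\in\bar\Gamma_q\}$ are disjoint. At $p=1/2$ they have the same probability, so $t_n(m^*,q)\ge1/2$. By \eqref{eqn:gaps}, there is $\eps>0$ such that
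\[
t_n(m^*,\ell q)\ge1/2+2\eps
\]
for all large $n$. Proposition \ref{prop:sharp} and Lemma \ref{lem:symmetry} then imply that
\begin{equation}\label{eqn:divisible}
\text{if } p\le1/2+\eps,\text{ then w.h.p. }\ \Gamma_{\ell q}\subset\ell mH_{\ell q}.
\end{equation}

An open integer cycle reduces to an open cycle modulo $\ell q$, and $\ell m$ divides $\ell q$. So the inclusion in \eqref{eqn:divisible} implies that the class of every open integer cycle is divisible by $\ell m$. Let $\ell m$ run over the prime power factors of $M$, and take the smallest of the resulting values of $\eps$. This gives the divisibility in (i). The image has full rank for $p>1/2$ by Theorem \ref{thm:dks} with $\F=\Q$.

For (ii), take $\ell$ odd and $m=1$, so that $q=\ell$. If $|p-1/2|<\eps$, then \eqref{eqn:divisible} applies both to the configuration and to its dual. Thus w.h.p.\ both $\Gamma_{\ell^2}$ and $\bar\Gamma_{\ell^2}$ are contained in $\ell H_{\ell^2}$. The pairing vanishes identically on $\ell H_{\ell^2}$, so Lemma \ref{lem:duality} and the second inclusion give $\Gamma_{\ell^2}\supset\ell H_{\ell^2}$.
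\end{proof}

\section{Discussion}\label{sec:discuss}

We have shown that once both the dimension and the codimension of the plaquettes are at least two, torsion splits the percolation transition into infinitely many. We close with the limits of these results and some open problems.

\begin{itemize}
\item We compare thresholds with $1/2$ only on the torus. In $\Z^4$, Theorem \ref{thm:lattice} shows that the area laws for orientable and for general surfaces cannot both end at $1/2$. If the second ends there, as conjectured in \cite{ds_phases}, then orientable surfaces obey an area law at the self-dual point and slightly above it.

\item For $d=2k$, Theorem \ref{thm:selfdual} shows that each integer threshold $t_n(m,0)$ stays bounded away from $1/2$. We do not know whether these thresholds approach $1/2$, uniformly in $n$, as $m$ becomes more divisible. Nor do we prove the analogue of Theorem \ref{thm:selfdual}(i) for $d\ne2k$. Lemma \ref{lem:convert} does not apply directly over $\Z$, where the valuation of a pivotal multiplicity is unbounded.

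\item Our comparison relies on the inclusions \eqref{eqn:incl}, and there are no such inclusions between fields of different characteristics. Whether two fields can have different thresholds remains open.

\item The gaps given by the proof are extremely small, since they involve the probability of one prescribed configuration in a large ball. We do not know their true size, and they may well be invisible in simulations.

\item We expect the same splitting in the continuum model of \cite{bs}, so that the sharpness conjecture made there would need its assumption of field coefficients. The main missing ingredient is a version of Lemma \ref{lem:tube} for balls of a fixed radius.
\end{itemize}

\appendix
\section{Peierls estimates for the proof of Proposition \ref{prop:extreme}}\label{sec:appendix}

The neighbor graph on plaquettes has bounded degree. So there is $K_0\ge1$ such that a given plaquette lies in at most $K_0^s$ connected sets of size at most $s$. We take $\eta_0=1/(4K_0)$. Here $m\ge1$ and $q\ge0$ are arbitrary with $q\nmid m$.

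\paragraph{Small $p$.}
Let $p\le\eta_0$. On the torus, a union bound shows that w.h.p.\ every open cluster has fewer than $n/2$ plaquettes. Every open cycle is then a sum of cycles supported in boxes, so $\Gamma_q=0$. Hence $t_n(m,q)\ge\eta_0$ for large $n$.

In $\Z^d$, let $L$ be the set of cofaces of the cells of $\partial D_n$. It is connected, and $|L|=O(n^{k-1})$. Suppose that $z$ is an open chain with $\partial z=m\,\partial D_n$. The restriction of $z$ to a cluster of its support that misses $L$ is a cycle, and we discard all such clusters. Projection onto the first $k$ coordinates is a chain map. It sends $z$ to a $k$-chain in $\Z^k$ with boundary $m\,\partial D_n$, which must be $mD_n$. Since $m\ne0$ in $\Z_q$, the support of $z$ has size $s\ge n^k$. Its union with $L$ is connected, so there are at most $(2K_0)^{s+|L|}$ possible supports of size $s$. Therefore
\[
\P_p(W_n(m,q))\le(2K_0)^{|L|}\sum_{s\ge n^k}(2K_0p)^s\le2^{-n^k+O(n^{k-1})},
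\]
and $p_0(m,q)\ge\eta_0$.

\paragraph{Large $p$.}
Let $p\ge1-\eta_0$. Since $W_n(1,0)\subset W_n(m,q)$, it is enough to treat $(m,q)=(1,0)$. By Lemma \ref{lem:cocycle}, $W_n(1,0)$ occurs if every closed cluster meeting $D_n$ lies in the interior of a box, and this interior contains no cell of $\partial D_n$. On the torus, w.h.p.\ every closed cluster has fewer than $n/2$ plaquettes, so this condition holds. Hence $t_n(m,q)\le1-\eta_0$ for large $n$.

In $\Z^d$, for a plaquette $\sigma$ of $D_n$, let $r(\sigma)$ be the $\ell^\infty$-distance from $\sigma$ to the nearest cell of $\partial D_n$. Let $s(\sigma)$ be the size of its closed cluster, with $s(\sigma)=0$ if $\sigma$ is open. A finite closed cluster containing $\sigma$ lies in the interior of a box whose interior points are all at $\ell^\infty$-distance less than $s(\sigma)$ from $\sigma$. So $W_n(1,0)$ occurs if $s(\sigma)\le r(\sigma)$ for all $\sigma$ in $D_n$. These events are increasing, and
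\[
\P_p\big(s(\sigma)>r(\sigma)\big)\le\big(K_0(1-p)\big)^{\lfloor r(\sigma)\rfloor+1}\le4^{-\lfloor r(\sigma)\rfloor-1}.
\]
Each value of $\lfloor r(\sigma)\rfloor$ is taken by at most $2kn^{k-1}$ plaquettes of $D_n$. The Harris inequality gives
\[
\P_p(W_n(1,0))\ge\prod_{i\ge1}(1-4^{-i})^{2kn^{k-1}}=e^{-Cn^{k-1}},
\]
and so $p_1(m,q)\le1-\eta_0$. \qed

\end{document}
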